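# Two cancellations and the leading root of the partial theta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prellberg proved that the leading root of the partial theta function counts rooted trees decorated by stack polyominoes or by certain Ferrers diagrams, with the kind of decoration chosen freely at each level. We give a short, self-contained proof. It consists of two elementary cancellations and an induction, and it uses no $q$-series identity and no closed formula for either family of shapes. Separately, we construct the direct bijections between the tree models that Prellberg asked for.

## 1. Introduction

Let $\Theta_0(x,q)=\sum_{k\ge0}x^kq^{\binom k2}$, and put $\theta(w)=\Theta_0(-w,q)$. The equation $\theta(w)=0$ reads
$$w=1+\sum_{k\ge2}(-w)^kq^{\binom k2}.$$
It determines, one coefficient at a time, a unique solution
$$\xi_0=1+q+2q^2+4q^3+9q^4+\cdots\in\mathbb Z[[q]].$$
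The series $-\xi_0$ is the *leading root* of $\Theta_0$.

We use two families of shapes.

* A *stack* of *rise* $N\ge0$ is a sequence of positive column heights
$$h_1\le\cdots\le h_N<h_{N+1}\ge\cdots\ge h_m .$$
The empty stack is allowed and has rise $0$. Thus the stacks of rise $0$ are the partitions.
* A Ferrers diagram is *admissible* if it is empty or if its $n$th longest row has length $n$ for some $n\ge1$. Its *width* is its number of columns.

The *area* of a shape is its number of cells, and $q$ always marks area. Let $s_N$ be the generating function of stacks of rise $N$, and $f_N$ that of admissible diagrams of width $N$. Put
$$F_0(w)=\sum_{N\ge0}s_Nw^N,\qquad F_1(w)=\sum_{N\ge0}f_Nw^N .$$
Both series lie in $1+q\,\mathbb Z[w][[q]]$, so any element of $\mathbb Z[[q]]$ may be substituted for $w$.

Let $\sigma=(\sigma_0,\sigma_1,\ldots)$ be a sequence of zeros and ones. A *$\sigma$-tree* is a finite ordered rooted tree with a shape at each vertex. A vertex at level $i$ with $N$ children carries a stack of rise $N$ if $\sigma_i=0$, and an admissible diagram of width $N$ if $\sigma_i=1$. The root has level $0$. The area of the tree is the total area of its shapes.

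**Theorem 1** (Prellberg [7, Theorems 5, 9 and 15]). *For every $\sigma$:*

*(a) the $\sigma$-trees of height at most $H$ have generating function $F_{\sigma_0}\circ\cdots\circ F_{\sigma_H}(0)$;*

*(b) the set of all $\sigma$-trees has generating function $\xi_0$.*

The two constant sequences give the *stack trees* and the *Ferrers trees*.

### Previous work

Sokal [8] proved that $\xi_0$ has positive coefficients, starting from the identities
$$\theta(w)=(q;q)_\infty(w;q)_\infty\sum_{n\ge0}\frac{q^n}{(q;q)_n(w;q)_n}
=(w;q)_\infty\sum_{n\ge0}\frac{w^nq^{n^2}}{(q;q)_n(w;q)_n}, \tag{1}$$
where $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$. The only earlier proof of Theorem 1 that I know is Prellberg's. It has four steps:

1. quote (1);
2. find a closed form for $F_0$ by iterating a functional equation;
3. find a closed form for $F_1$ by a Durfee-square decomposition;
4. match these with (1), and pass to trees by species and a contraction argument.

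The identities (1) need their own proof. Sokal [8, §2] obtains both as limits of Heine's ${}_2\phi_1$ transformations, following Andrews and Warnaar [3]. He also gives the proof of the first from Euler's two product expansions, due to Chen–Xia and Alladi, and records combinatorial proofs by Yee [10] and Kim [5]. Hopkins, Sellers and Yee [4, §2.2] prove the cases $w=q^{j+1}$ by cancellations on triples of partitions.

### What is new

Section 2 proves Theorem 1 in full and relies on no cited result. We multiply $\theta$ by a partition generating function and cancel terms, and the terms that survive are the shapes themselves. This replaces steps 1–3, together with the proof of (1). Neither sum in (1) occurs, and we do not even need the product formula for partitions.

The resulting identities (2) are equivalent to (1) once Prellberg's closed forms are inserted, so what is new is the proof. Its devices have precedents. The first cancellation is in the spirit of Stanley's sieve for unimodal sequences [9, §2.5]. The second uses the standard coding of partitions by beta-sets. Translated back to partitions, its basic move is a part insertion of the kind used by Konan [6] for the crank–mex theorem; see also [2, §3.1].

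Section 3 is not needed for Theorem 1. It answers Prellberg's question [7, §7] about direct bijections between the tree models for different $\sigma$.

## 2. Proof of Theorem 1

Let $p_d$ be the generating function of partitions with exactly $d$ parts. Put $p=\sum_dp_d$ and $P(w)=\sum_dp_dw^d\in\mathbb Z[w][[q]]$. We shall show that
$$F_0(w)-w=p\,P(w)\,\theta(w),\qquad F_1(w)-w=P(w)\,\theta(w). \tag{2}$$
The coefficient of $w^N$ in $P(w)\theta(w)$ is
$$c_N=\sum_{d=0}^N(-1)^{N-d}q^{\binom{N-d}2}p_d ,$$
so (2) says that
$$p\,c_N=s_N-\delta_{N,1},\qquad c_N=f_N-\delta_{N,1}.$$
Both equations hold for $N=0$, since $c_0=f_0=1$ and $s_0=p$.

### Stacks: slide a bar

Fix $N\ge1$. Consider sequences $(h_1,h_2,\ldots)$ of nonnegative integers with finite sum and with $h_{N+1}\ge h_{N+2}\ge\cdots$. Give each the weight $q^{h_1+h_2+\cdots}$, and set $h_0=1$. For $0\le d\le N$, define two sets of such sequences:
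$$\begin{aligned}
X_d:&\quad h_0\le\cdots\le h_d\ \ \big|\ \ h_{d+1}>\cdots>h_N\ge h_{N+1},\\
Y_d:&\quad h_0\le\cdots\le h_d>\cdots>h_N\ge h_{N+1}.
\end{aligned}$$
No inequality is imposed across the bar. In particular, $X_N$ requires only $h_0\le\cdots\le h_N$, and $Y_N$ requires in addition $h_N\ge h_{N+1}$.

In $X_d$, the entries $h_1,\ldots,h_d$ form an arbitrary partition with $d$ parts. The entries after the bar form an arbitrary partition, padded with zeros, plus the staircase $(N-d-1,\ldots,1,0)$. So $X_d$ has weight $q^{\binom{N-d}2}p_d\,p$.

Comparing the two entries next to the bar gives
$$X_d=Y_d\sqcup Y_{d+1}\quad(d<N),\qquad X_N=Y_N\sqcup\{\text{stacks of rise }N\}.$$
The alternating sum therefore telescopes:
$$p\,c_N=s_N+(-1)^N\operatorname{weight}(Y_0).$$
The set $Y_0$ requires $1>h_1>\cdots>h_N\ge0$. It is empty for $N\ge2$, and it consists of the zero sequence for $N=1$. This proves the first identity in (2).

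### Ferrers diagrams: toggle an element

Every single column is admissible, so $c_1=p_1-1=f_1-1$. Now fix $N\ge2$.

The *code* of a partition with parts $h_1\le\cdots\le h_d$ is the set $A=\{a_1<\cdots<a_d\}$, where $a_i=h_i+i-1$. Every finite set of positive integers is the code of exactly one partition, whose area is $\sum_{a\in A}a-\binom d2$. We code a Ferrers diagram by its column heights. Then
$$\text{a diagram of width }d\ge1\text{ is admissible}\iff d-1\notin A. \tag{3}$$
To see this, now put $h_0=0$ and $a_0=-1$. For $1\le n\le d$, row $n$ has length $n$ exactly when $h_{d-n}<n\le h_{d-n+1}$, that is, when $a_{d-n}<d-1<a_{d-n+1}$. Since $a_0<d-1<a_d$, such an $n$ exists exactly when $d-1\notin A$.

Because $\binom{N-d}2-\binom d2=\binom N2-d(N-1)$, we have
$$c_N=\sum_{\substack{A\subset\{1,2,\ldots\}\\ |A|\le N}}(-1)^{N-|A|}\;q^{\binom N2+\sum_{a\in A}(a-(N-1))}.$$
Adding or removing the element $N-1$ reverses the sign and leaves the exponent unchanged. Hence all terms cancel in pairs, except those with $|A|=N$ and $N-1\notin A$. By (3), these are the admissible diagrams of width $N$, each with weight $q^{\text{area}}$. So $c_N=f_N$, and (2) is proved.

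### Trees

A vertex has at most as many children as its shape has cells, so there are finitely many $\sigma$-trees of each area. Let $T_\sigma$ be their generating function, and let $\sigma'=(\sigma_1,\sigma_2,\ldots)$. Removing the root gives
$$T_\sigma=F_{\sigma_0}(T_{\sigma'}).$$
For trees of height at most $H$ it gives $T_\sigma^{\le H}=F_{\sigma_0}(T_{\sigma'}^{\le H-1})$, where $T_{\sigma'}^{\le-1}=0$. This proves (a).

By (2), both $F_0$ and $F_1$ fix $\xi_0$. We show by induction on $n$ that $T_\sigma\equiv\xi_0\pmod{q^n}$ for all $\sigma$. The case $n=0$ is trivial. If the claim holds for $n$, then, since $F_{\sigma_0}\in1+q\,\mathbb Z[w][[q]]$,
$$T_\sigma=F_{\sigma_0}(T_{\sigma'})\equiv F_{\sigma_0}(\xi_0)=\xi_0\pmod{q^{n+1}}.$$
This proves (b). ∎

## 3. Direct bijections between the tree models

Call a vertex *unary* if it has exactly one child. A *block* of a tree is a non-unary vertex together with the maximal chain of unary ancestors immediately above it. The blocks partition the vertices. Contracting each block gives an ordered tree with no unary vertices, which we call the *skeleton*.

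**Theorem 2.** *There is an explicit bijection $\Phi$ from stack trees to Ferrers trees that preserves area and skeleton. It yields an explicit area-preserving bijection from $\sigma$-trees to $\tau$-trees for all $\sigma$ and $\tau$.*

The construction uses no signs. Its first step is a variant of Zeilberger's Algorithm Z [1]. A related decomposition, using Durfee rectangles, appears in [4, §2.2].

**Lemma 3.** *For $N\ne1$ there is an area-preserving bijection from stacks of rise $N$ to pairs $(D,\nu)$, where $D$ is an admissible diagram of width $N$ and $\nu$ is a partition.*

*Proof.* For $N=0$, let $D$ be empty and let $\nu$ be the stack itself.

Let $N\ge2$, and take a stack with peak height $n=h_{N+1}$. The code $A$ of its first $N$ columns is an arbitrary $N$-subset of $\{1,\ldots,N+n-2\}$. The remaining columns form an arbitrary Ferrers diagram with $n$ rows, of lengths $r_1\le\cdots\le r_n$. *Mark* row $j$ if $N-2+j\in A$, and put
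$$L=A\cap\{1,\ldots,N-2\},$$
$$M=\{r_j+j-1: j\text{ marked}\},\qquad U=\{r_j+j-1: j\text{ unmarked}\}.$$
The set $M\cup U$ is the code of $(r_1,\ldots,r_n)$, and $M$ records the marks. So stacks of rise $N$ correspond bijectively to triples $(L,M,U)$ of finite sets of positive integers with
$$L\subseteq\{1,\ldots,N-2\},\qquad |L|+|M|=N,\qquad M\cap U=\varnothing.$$

Let $D$ be the diagram with code $L\cup\{m+N-1:m\in M\}$. By (3), the map $(L,M)\mapsto D$ is a bijection onto the admissible diagrams of width $N$.

Let $\nu$ consist of the unmarked rows. Number the positive integers outside $M$ as $1,2,\ldots$ in increasing order. If $j$ is the $i$th unmarked index, then exactly $j-i$ elements of $M$ lie below $r_j+j-1$, so this integer receives the number $r_j+i-1$. Thus the renumbering sends $U$ to the code of $\nu$. For fixed $M$, the map $U\mapsto\nu$ is therefore a bijection onto all partitions.

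Finally, the code of $D$ arises from $A$ by adding $r_j$ to the element $N-2+j$ for each marked $j$. So the area of $D$ is that of the first $N$ columns plus that of the marked rows, and total area is preserved. ∎

**Lemma 4.** *Every finite sequence of positive integers is uniquely a concatenation $\nu S_1\cdots S_k$ with $k\ge0$, where $\nu$ is weakly decreasing (possibly empty) and each $S_i$ is a stack of rise $1$.*

*Proof.* If the sequence has no ascent $h_i<h_{i+1}$, it must be $\nu$. Otherwise $S_k$ must be the suffix $(h_i,h_{i+1},\ldots)$ that starts at the last ascent, and this suffix is a stack of rise $1$. Remove it and repeat. ∎

*Proof of Theorem 2.* Take a block of a stack tree. Its unary vertices carry stacks $S_1,\ldots,S_k$ of rise $1$, from top to bottom, and its last vertex carries a stack of rise $N\ne1$. Convert that last stack to $(D,\nu)$ by Lemma 3. Write $\nu$ in weakly decreasing order and concatenate:
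$$\nu S_1\cdots S_k=(b_1,\ldots,b_\ell).$$
Replace the block by a chain of $\ell$ unary vertices carrying single columns of heights $b_1,\ldots,b_\ell$, followed by a vertex carrying $D$.

The admissible diagrams of width $1$ are exactly the single columns. By Lemmas 3 and 4, this is an area-preserving bijection from stack blocks to Ferrers blocks that preserves $N$. Applying it to every block defines $\Phi$.

Next we define bijections $\Psi_\sigma$ from $\sigma$-trees to Ferrers trees, for all $\sigma$ at once, by induction on area. Write a tree as $t=(R;t_1,\ldots,t_N)$, with root shape $R$ and subtrees $t_i$. Each $t_i$ has smaller area than $t$. Put
$$\Psi_\sigma(t)=\begin{cases}
(R;\ \Psi_{\sigma'}t_1,\ldots,\Psi_{\sigma'}t_N)&\text{if }\sigma_0=1,\\[2pt]
\Phi\big(R;\ \Phi^{-1}\Psi_{\sigma'}t_1,\ldots,\Phi^{-1}\Psi_{\sigma'}t_N\big)&\text{if }\sigma_0=0.
\end{cases}$$
By induction, the replacement of the subtrees is an area-preserving bijection onto Ferrers trees in the first case, and onto stack trees in the second. So $\Psi_\sigma$ is an area-preserving bijection, and $\Psi_\tau^{-1}\Psi_\sigma$ is the required map. ∎

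**Example.** The stack $(1,2,2,4,3,1)$ has rise $3$ and area $13$. Here $A=\{1,3,4\}$ and $(r_1,\ldots,r_4)=(1,2,2,3)$, with rows $2$ and $3$ marked. So $D$ has code $\{1,5,6\}$ and column heights $4,4,1$, and $\nu=(3,1)$. A block consisting of this stack alone becomes two unary vertices, carrying columns of heights $3$ and $1$, followed by a vertex carrying $D$.
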